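\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}{\textbf}
\newcommand{\noproof}{\hfill\qed}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Rectifiable paratopological groups]{Rectifiable paratopological groups\\ via approximate subtractions}
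\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a paratopological group whose underlying space is rectifiable. Arhangel'skii and Tkachenko~\cite[Open Problem~5.7.6]{AT} ask whether $G$ must be homeomorphic to a topological group. We show that the answer is negative, even when $G$ is abelian, zero-dimensional, submetrizable, and homeomorphic to a topological loop.

Our method resembles the use of \emph{approximate subtractions} by Culot, Renaud and Van der Linden~\cite{CRV}. A subtraction which does not exist on a given space may exist on a cover of its square. We prove that split subbundles of certain trivial bundles of Boolean groups are stably trivial, and use this to turn such an approximate subtraction into the division of a loop.

The same method yields a zero-dimensional Hausdorff topological loop of countable pseudocharacter which is not submetrizable. This answers the submetrizability question in Open Problem~5.7.8 of~\cite{AT}.
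\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Subtraction in topological groups}
In a topological group, the difference $x^{-1}y$ depends continuously on $x$ and $y$. Together with the associative law, this allows us to build a continuous pseudometric out of a single neighbourhood of the unit, and thus to pass from local information to global information. Here are two classical instances; see~\cite[Chapter~3]{AT} and Subsection~\ref{Subsec Associative}. All spaces in this article are Hausdorff.

\begin{theorem}\label{Facts}
Let $G$ be a topological group.
\begin{enumerate}
\item If some non-empty open subset of $G$ is hereditarily paracompact, then so is~$G$.
\item If the points of $G$ are $G_\delta$-sets, then $G$ is submetrizable.
\end{enumerate}
\end{theorem}

Each of the two ingredients has a theory of its own. A \emph{paratopological group} has a continuous associative multiplication, but its subtraction may be discontinuous. A \emph{rectifiable space} has a continuous subtraction, but no associativity is required; topological loops~\cite{HS} are the main examples. Neither structure forces a space to be homeomorphic to a topological group, as the Sorgenfrey line and the sphere $S^7$ show~\cite{AT,Usp}. The monograph of Arhangel'skii and Tkachenko asks what happens when both are present, and whether item~(2) of Theorem~\ref{Facts} depends on associativity. These problems are repeated in~\cite[Questions~7.1 and~7.3]{LS}.
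\begin{description}
\item[Problem 5.7.6] If a (regular, Tychonoff) paratopological group is a rectifiable space, is it homeomorphic to a topological group?
\item[Problem 5.7.8, first question] Is every regular rectifiable space of countable pseudocharacter submetrizable?
\end{description}

The two classical examples do not help with the first problem. The Sorgenfrey line is not rectifiable, because by a theorem of Gul'ko~\cite{Gulko}, first countable rectifiable spaces are metrizable. The sphere $S^7$ is not a paratopological group, because compact paratopological groups are topological groups.

The closest earlier results known to us show that both classes share much with topological groups. Banakh and Ravsky~\cite{BanakhRavsky} proved that regular paratopological groups are completely regular, and that first countable ones are submetrizable. They also describe paratopological groups of countable pseudocharacter which are not submetrizable. Banakh and Repov\v{s}~\cite{BanakhRepovs} proved that sequential rectifiable spaces of countable $cs^*$-character are paracompact and submetrizable. They obtain the same conclusion for any topological loop which has an open subloop with a countable network. We shall see that both problems nevertheless have a negative answer.

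\subsection{Towards a non-associative setting}
The difficulty is to produce a continuous subtraction on a space where the only subtraction in sight is discontinuous. Culot, Renaud and Van der Linden~\cite{CRV} meet a similar difficulty in non-additive homological algebra, where two morphisms $f$, $g\colon X\to Y$ need not have a difference. Following Bourn and Z.~Janelidze~\cite{BJ}, they work with a span
\[
\xymatrix@C=4em{X & D(X) \ar[l]_-{\varsigma_X} \ar[r]^-{f-g} & Y}
\]
instead: the difference is defined on a cover of $X$. Their key observation is that such \emph{approximate} differences become effective under their Condition~(P), which says that kernels of split epimorphisms between projective objects are projective. It guarantees that the cover $D(X)$ is projective whenever $X$ is.

Both halves of this idea have analogues for topological spaces. An \emph{approximate subtraction} on a space $T$ will be a span $T\times T\leftarrow R\to T$, subject to a condition which is symmetric in the three copies of $T$. There is a natural candidate when $T$ is the space of words in a space $X$: the formal difference of two words is their concatenation, and letters which are close to each other are allowed to cancel.

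The role of the projective objects is played by the \emph{stably trivial} maps, those which become a product projection after multiplication by a suitable Boolean group. Our counterpart of Condition~(P) is Theorem~\ref{Thm Split}: a split subbundle of a trivial bundle of such groups is stably trivial. It shows that in our examples, the cover $R\to T\times T$ is stably trivial, and this is what turns an approximate subtraction into a real one (Theorem~\ref{Thm Rectification}). The Boolean groups involved are paracompact and have $G_\delta$ points, so that the resulting loops satisfy the hypotheses of Theorem~\ref{Facts}. They inherit from $X$ the failure of its conclusions.

We borrow some terminology from~\cite{CRV}, but none of its theorems. Some other ingredients have a history as well. The proof of Theorem~\ref{Thm Split} adapts the sequence argument by which Toru\'nczyk~\cite{Torunczyk} turns retracts of normed spaces into factors. The descent along partitions in Proposition~\ref{Prop Hierarchy} is in the spirit of the retractions of free groups studied by Gartside, Reznichenko and Sipacheva~\cite{GRS}. Both of our examples are modelled on spaces of Heath~\cite{Heath} and of Pixley and Roy~\cite{PixleyRoy}.

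\section{Self-contained statement of the main results}

We first state the results. The terminology is explained in Subsection~\ref{Subsec Context}.

\subsection{Three main results}
The first result, Theorem~\ref{Thm Para} in the text, solves Problem~5.7.6.

\begin{thm}
There is a zero-dimensional submetrizable abelian paratopological group $Z$ such that
\begin{enumerate}
\item the space $Z$ carries the structure of a topological loop, so that it is rectifiable;
\item each point of $Z$ has a clopen neighbourhood homeomorphic to a hereditarily paracompact topological group;
\item $Z$ is not homeomorphic to a topological group, nor to an open subspace of one.
\end{enumerate}
\end{thm}

The second result, Theorem~\ref{Thm Cover}, answers the first question of Problem~5.7.8, already among Tychonoff spaces.

\begin{thm}
There is a zero-dimensional topological loop whose points are $G_\delta$-sets and which is not submetrizable.
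\end{thm}

The second question of that problem concerns complete regularity. It lies outside the scope of this article, where all examples are zero-dimensional.

Both results come from a general construction, which occurs as Theorem~\ref{Thm Words}.

\begin{thm}
Let $E$ be a clopen entourage of a non-empty space $X$ whose first projection $E\to X$ is stably trivial. Then for some graded Boolean group $Y$, the space $\bigl(\bigsqcup_{m\geq 1}X^m\bigr)\times Y$ carries the structure of a topological loop.
\end{thm}

\subsection{The context}\label{Subsec Context}
A space is \defn{zero-dimensional} when it has a base of clopen sets, and \defn{submetrizable} when it admits a continuous metric. It has \defn{countable pseudocharacter} when its points are $G_\delta$-sets. A \defn{clopen entourage} of $X$ is a reflexive symmetric relation $E\subseteq X\times X$ which is both open and closed. We write $E[x]=\{y\mid (x,y)\in E\}$.

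A \defn{paratopological group} is a group with a topology for which the multiplication is jointly continuous. A \defn{topological quasigroup} is a non-empty space $Q$ with a binary operation such that $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto (xy,y)$ are homeomorphisms of $Q\times Q$. If the operation has a unit, then $Q$ is a \defn{topological loop}. A space $Q$ is \defn{rectifiable} when there are a point $e$ and a homeomorphism $h$ of $Q\times Q$ which preserves the first coordinate and satisfies $h(x,e)=(x,x)$. Any topological loop is rectifiable, via $h(x,y)=(x,xy)$.

For a set $I$, we let $\Gamma(I)$ be the group of finite subsets of $I$ under symmetric difference, which we write as $+$. Suppose that each element of $I$ has a \defn{level} in $\NN=\{0,1,\dots\}$, and write $I_{<n}$ and $I_{\geq n}$ for the sets of elements of level less than~$n$ and at least $n$. Let $\F$ be a filter on $I$, possibly improper, which contains each $I_{\geq n}$. The subgroups $\Gamma(J)$ for $J\in\F$ form a neighbourhood base at zero for a group topology on $\Gamma(I)$. A topological group of this form will be called a \defn{graded Boolean group}.

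A continuous map $p\colon A\to B$ is \defn{stably trivial} when there are a graded Boolean group $Y$ and a homeomorphism $A\times Y\cong B\times Y$ over $B$. We then say that $Y$ \defn{trivializes} $p$.

\subsection{The associative setting}\label{Subsec Associative}
Since we use Theorem~\ref{Facts} to recognize spaces which are not groups, we recall its proof.

\begin{proof}[Proof of Theorem~\ref{Facts}]
For each neighbourhood $O$ of the unit there is a continuous left-invariant pseudometric on $G$ whose open unit ball around the unit lies in $O$; see~\cite[Section~3.3]{AT}. For (2), truncate these pseudometrics at $1$ and take a weighted sum over countably many $O$ whose intersection is trivial.

For (1), take $O$ hereditarily paracompact. By Stone's theorem applied to the pseudometric, $G$ has a locally finite open cover by sets of diameter less than $\tfrac12$. The closure of each of these sets lies in a translate of $O$. Hence every subspace of $G$ has a locally finite closed cover by paracompact subspaces, and such a space is paracompact~\cite[Theorem~5.1.34]{Engelking}.
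\end{proof}

Associativity enters in the construction of the pseudometric. Our two examples show that a continuous subtraction alone gives neither (1) nor (2).

\section{Stable triviality of split subbundles}

This section establishes our counterpart of Condition~(P), together with a practical way of checking its hypothesis.

\subsection{Graded Boolean groups}
In a graded Boolean group $\Gamma=\Gamma(I)$, the subgroups $\Gamma(I_{\geq n})$ are open and have trivial intersection. Hence $\Gamma$ is submetrizable, and $g\cap I_{<n}$ is a locally constant function of $g$. Clearly $\Gamma$ is zero-dimensional.

Graded Boolean groups are closed under finite products, by taking disjoint unions of index sets. When all levels are zero, the group is discrete. We shall also need the group $\Sigma\Gamma$ of finitely supported sequences in $\Gamma$, in which the sequences with values in $\Gamma(J)$, for $J\in \F$, form the basic neighbourhoods of zero. It is a graded Boolean group with index set $I\times\NN$, and $\Gamma\times\Sigma\Gamma\cong\Sigma\Gamma$.

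\begin{lemma}\label{Lemma Paracompact}
Any graded Boolean group is hereditarily paracompact.
\end{lemma}
\begin{proof}
Consider an open cover of a subspace $A\subseteq\Gamma(I)$. For each $g\in A$, choose $n(g)$ with $g\subseteq I_{<n(g)}$, and choose $J_g\in\F$ inside $I_{\geq n(g)}$ such that $N_g=A\cap(g+\Gamma(J_g))$ lies in a member of the cover. By recursion on the cardinality of $g$, call $g$ \emph{selected} if it lies in no $N_h$ with $h$ selected and of smaller cardinality. The sets $N_g$ for selected $g$ cover $A$.

They are also pairwise disjoint. Suppose that $x\in N_g\cap N_h$, where $g\neq h$ are selected and $n(h)\leq n(g)$. Then $h=x\cap I_{<n(h)}$ and $g=x\cap I_{<n(g)}$. Hence $h\subsetneq g$ and $g\setminus h\subseteq x\setminus h\subseteq J_h$. So $g\in N_h$, which is a contradiction.
\end{proof}

\begin{remark}\label{Rem Permanence}
Suppose that $Y$ trivializes $p\colon A\to B$. Then so does $Y\times Y'$, for any graded Boolean group $Y'$. The group $Y$ trivializes every pullback of $p$. It also trivializes each power $p^n\colon A^n\to B^n$, as we see by replacing the factors $A$ of $A^n\times Y$ by $B$, one at a time.
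\end{remark}

\subsection{Split subbundles}

\begin{definition}
Let $B$ be a space and $\Gamma$ a graded Boolean group. A \defn{split subbundle} of $B\times\Gamma$ is a subspace of the form
\[
A=\{(b,g)\mid r_b(g)=g\},
\]
where $r\colon B\times\Gamma\to\Gamma\colon (b,g)\mapsto r_b(g)$ is a continuous map such that $r_br_b=r_b$ and $r_b(g)\subseteq g$ for all $b$ and $g$.
\end{definition}

The maps $r_b$ need not be additive, so we cannot split off $A$ by taking a kernel. An infinite sequence of shears takes the place of that argument.

\begin{theorem}\label{Thm Split}
If $A$ is a split subbundle of $B\times\Gamma$, then $\Sigma\Gamma$ trivializes the projection $A\to B$.
\end{theorem}
\begin{proof}
We give $\Gamma^{\NN}$ the group topology whose basic neighbourhoods of zero are the subgroups $\Gamma(J)^\NN$ for $J\in\F$. Let $\Theta\subseteq B\times\Gamma^\NN$ consist of the pairs $(b,x)$ such that the sequence $x=(x_i)_i$ is eventually constant, with a final value $x_\infty$ which satisfies $r_b(x_\infty)=x_\infty$. Define two maps over $B$ by
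\begin{align*}
\alpha&\colon\Theta\to B\times\Gamma\times\Sigma\Gamma\colon (b,x)\mapsto\bigl(b,\;x_0,\;(x_{i+1}+r_b(x_i))_i\bigr),\\
\beta&\colon\Theta\to A\times\Sigma\Gamma\colon (b,x)\mapsto\bigl((b,x_\infty),\;(x_{i}+r_b(x_{i+1}))_i\bigr).
\end{align*}
Since $\Gamma\times\Sigma\Gamma\cong\Sigma\Gamma$, it suffices to prove that both are homeomorphisms.

They are bijections. The inverse of $\alpha$ is given by the forward recursion $x_{i+1}=r_b(x_i)+y_i$. As $y$ has finite support and $r_b$ is idempotent, this ends in a constant sequence whose value is fixed by $r_b$. The inverse of $\beta$ is given by the backward recursion $x_i=r_b(x_{i+1})+y_i$, where $x_i=x_\infty$ for all $i$ beyond the support of $y$.

Now fix $(b_0,x^0)\in\Theta$, and choose $N$ and $g_0$ such that $x^0_i=g_0$ for all $i\geq N$. The finite sets which contain $g_0$ form an open subset of $\Gamma$. So there are a neighbourhood $B_0$ of $b_0$ and a set $J_0\in\F$, disjoint from $g_0$, such that $r_b(g)\supseteq g_0$ for all $b\in B_0$ and $g\in g_0+\Gamma(J_0)$. Since also $r_b(g)\subseteq g$, we find
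\[
r_b(g_0+O)\subseteq g_0+O
\]
whenever $b\in B_0$ and $O=\Gamma(J)$ with $J\subseteq J_0$. By forward and backward induction, for $(b,x)\in\Theta$ with $b\in B_0$ and for any such $O$, the following are equivalent:
\begin{enumerate}
\item $x_i\in g_0+O$ for all $i\geq N$;
\item $x_N\in g_0+O$, and $x_{i+1}+r_b(x_i)\in O$ for all $i\geq N$;
\item $x_\infty\in g_0+O$, and $x_i+r_b(x_{i+1})\in O$ for all $i\geq N$.
\end{enumerate}
The implications from (1) to (2) and (3) show that $\alpha$ and $\beta$ are continuous at $(b_0,x^0)$, because the finitely many remaining coordinates are continuous functions.

For $\alpha^{-1}$, the terms $x_0$, \dots, $x_N$ are continuous functions of $(b,x_0,y_0,\dots,y_{N-1})$, and the implication from (2) to (1) controls the other terms. For $\beta^{-1}$, the implication from (3) to (1) controls the terms from $x_N$ onwards, and $x_{N-1}$, \dots, $x_0$ are continuous functions of $(b,x_N,y_0,\dots,y_{N-1})$. Hence both inverses are continuous at the images of $(b_0,x^0)$.
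\end{proof}

\subsection{A criterion in terms of partitions}
To present a map $A\to B$ as a split subbundle, we approximate a point of $A$ in stages within its fibre, and record only the stages where the approximation changes.

\begin{definition}\label{Def Hierarchy}
Let $p\colon A\to B$ be a continuous surjection. A \defn{hierarchy} for $p$ is a sequence $\PP_0=\{A\}$, $\PP_1$, $\PP_2$, \dots\ of partitions of $A$ into open sets, called \defn{blocks}, where each partition refines the previous one. For each block $K\in\PP_n$, the set $p(K)$ must be clopen, and a continuous section $s_K\colon p(K)\to K$ of $p$ is given. Writing $K_n(a)$ for the block of $\PP_n$ which contains $a$, we require the following.
\begin{enumerate}
\item[(H1)] If $K\in\PP_n$ and $s_K(b)\in K'\in\PP_{n+1}$, then $s_{K'}(b)=s_K(b)$.
\item[(H2)] For each $a\in A$, we have $a=s_{K_n(a)}(p(a))$ for all large $n$.
\item[(H3)] $A$ has a base $\W$ such that for each $W\in\W$:
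\begin{enumerate}
\item[(i)] every point outside $W$ lies in a block which is disjoint from $W$;
\item[(ii)] there is an $m$ such that $s_K(b)\in W$ whenever $n\geq m$, the block $K\in\PP_n$ meets $W$, and $b\in p(K)\cap p(W)$.
\end{enumerate}
\end{enumerate}
\end{definition}

Note that all blocks are clopen. A set which occurs in several partitions is counted as a different block in each.

\begin{proposition}\label{Prop Hierarchy}
If $p\colon A\to B$ admits a hierarchy, then $A$ is homeomorphic over $B$ to a split subbundle. In particular, $p$ is stably trivial.
\end{proposition}
\begin{proof}
Let $I$ be the disjoint union of the $\PP_n$ for $n\geq 1$, where the blocks of $\PP_n$ have level $n$. The \emph{parent} of such a block is the block of $\PP_{n-1}$ which contains it. For $W\in\W$, let $J_W\subseteq I$ consist of the blocks which meet $W$, together with those whose parent does not meet $W$. Let $\F$ be the filter generated by the sets $I_{\geq n}$ and~$J_W$, and let $\Gamma$ be the resulting graded Boolean group.

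\emph{Encoding.} For $a\in A$, put $a_n=s_{K_n(a)}(p(a))$. By (H1), we have $a_n=a_{n-1}$ if and only if $a_{n-1}\in K_n(a)$. By (H2), the set
\[
\delta(a)=\{K_n(a)\mid n\geq 1,\ a_{n-1}\notin K_n(a)\}
\]
is finite, so that we obtain a map $\delta\colon A\to\Gamma$.

We check that $\delta$ is continuous at a point $a^0$. Each $K_n(a)$ is locally constant in~$a$, and each $a_n$ is continuous in $a$. Hence $\delta(a)\cap I_{<n}$ is locally constant for every $n$. It remains to find, for $W\in\W$, a neighbourhood of $a^0$ on which $\delta(a)+\delta(a^0)\subseteq J_W$. If $a^0\in W$, then $W$ is such a neighbourhood, since every block which contains a point of $W$ lies in $J_W$. Otherwise, by (H3)(i), some $K_n(a^0)$ is disjoint from $W$. For $a\in K_n(a^0)$, all members of $\delta(a)$ of level greater than $n$ lie in $J_W$. Near $a^0$, the other members agree with those of $\delta(a^0)$.

\emph{Decoding.} Given $(b,g)\in B\times\Gamma$, we define points $\varsigma_n(b,g)$ in the fibre over $b$, starting with $\varsigma_0(b,g)=s_A(b)$. Put $z=\varsigma_{n-1}(b,g)$, and call $K\in\PP_n$ \emph{available} if its parent contains $z$, while $z\notin K$ and $b\in p(K)$. If $g$ contains exactly one available block $K$ of level $n$, then we \emph{use} it and put $\varsigma_n(b,g)=s_K(b)$. Otherwise we put $\varsigma_n(b,g)=z$. Since $g$ is finite, the sequence is eventually constant. We write $\varsigma(b,g)$ for its final value.

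Let $a=\varsigma(b,g)$. The later steps never leave the block $K_n(\varsigma_n(b,g))$, so this block is $K_n(a)$. By (H1) and induction, $\varsigma_n(b,g)=a_n$. Hence $\delta(a)$ is the set of blocks which were used. Conversely, for any $a\in A$, induction shows that $\varsigma_n(p(a),\delta(a))=a_n$. By (H2) we therefore have
\begin{equation}\label{Eq Code}
\delta(\varsigma(b,g))\subseteq g
\qquad\text{and}\qquad
\varsigma(p(a),\delta(a))=a.
\end{equation}

Each $\varsigma_n$ is continuous, because $g\cap\PP_n$ is locally constant in $g$, and the availability of a given block is locally constant in $(b,z)$. To see that $\varsigma$ is continuous, suppose that $\varsigma(b_0,g_0)\in W\in\W$. Choose $n$ greater than the levels in $g_0$ and greater than the number $m$ of (H3)(ii). For $(b,g)$ near $(b_0,g_0)$, we have $\varsigma_n(b,g)\in W$, and all members of $g$ of level greater than $n$ lie in $J_W$. Suppose that at a later stage, a block $K$ is used at a point $z\in W$. Its parent meets $W$, so $K$ meets $W$ by the definition of $J_W$. Since $b=p(z)\in p(W)$, condition (H3)(ii) gives $s_K(b)\in W$. Thus $\varsigma(b,g)\in W$.

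Finally, put $r_b(g)=\delta(\varsigma(b,g))$. By~\eqref{Eq Code}, this defines a split subbundle, and $a\mapsto(p(a),\delta(a))$ is a homeomorphism onto it with inverse $\varsigma$. The last claim follows from Theorem~\ref{Thm Split}.
\end{proof}

\section{Approximate subtractions}

\subsection{Towards a definition}
The graph $R=\{(a,b,c)\mid ab=c\}$ of a topological quasigroup $T$ projects homeomorphically onto each of the three copies of $T\times T$. Inverting these projections gives the multiplication and the two divisions. We weaken ``homeomorphism'' to ``stably trivial map''. Each operation is then defined on a cover of $T\times T$ only.

\begin{definition}
An \defn{approximate subtraction} on a non-empty space $T$ is a space $R$ with continuous maps $\pi_1$, $\pi_2$, $\pi_3\colon R\to T$ such that
\[
(\pi_1,\pi_2),\ (\pi_2,\pi_3),\ (\pi_3,\pi_1)\colon R\to T\times T
\]
are stably trivial.
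\end{definition}

A point of $R$ over a given pair is determined up to a parameter in a group. The next proof shows that there is room to store all three of these parameters in a consistent way.

\begin{theorem}\label{Thm Rectification}
If $T$ admits an approximate subtraction, then for some graded Boolean group $Y$, the space $T\times Y\times Y$ carries the structure of a topological loop.
\end{theorem}
\begin{proof}
By Remark~\ref{Rem Permanence}, a single group $Y$ trivializes the three maps. So for each pair $ij\in\{12,23,31\}$ there is a map $\theta_{ij}\colon R\times Y\to Y$ for which
\[
R\times Y\to T\times T\times Y\colon(\rho,y)\mapsto\bigl(\pi_i(\rho),\pi_j(\rho),\theta_{ij}(\rho,y)\bigr)
\]
is a homeomorphism. Put $Q=T\times Y\times Y$, and write its elements as $a=(a_0,a_1,a_2)$. Let $L\subseteq Q^3\times R\times Y$ consist of the tuples $(a,b,c,\rho,y)$ which satisfy
\[
(a_0,b_0,c_0)=(\pi_1(\rho),\pi_2(\rho),\pi_3(\rho))
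\]
and
\[
a_1+b_2=\theta_{12}(\rho,y),\qquad b_1+c_2=\theta_{23}(\rho,y),\qquad c_1+a_2=\theta_{31}(\rho,y).
\]
Given $a$ and $b$, the triple $(a_0,b_0,a_1+b_2)$ determines $(\rho,y)$, uniquely and continuously. The remaining equations then determine $c_0$, $c_2$ and $c_1$. Hence the projection of $L$ onto the pair $(a,b)$ is a homeomorphism $L\to Q\times Q$. By cyclic symmetry, so are the projections onto $(b,c)$ and $(c,a)$. Setting $a\circ b=c$ thus makes $Q$ a topological quasigroup.

We obtain a unit by the usual passage to a principal isotope~\cite{Bruck}. Fix $o\in Q$, and consider the homeomorphisms $\kappa(x)=x\circ o$ and $\lambda(x)=o\circ x$ of $Q$. The operation $a\cdot b=\kappa^{-1}(a)\circ\lambda^{-1}(b)$ again makes $Q$ a topological quasigroup, and $o\circ o$ is a unit for it.
\end{proof}

\subsection{Formal differences of words}
Let $E$ be a clopen entourage of a non-empty space $X$, and let $T=\bigsqcup_{m\geq1}X^m$ be the space of non-empty \defn{words} in $X$. We think of the concatenation of two words as their formal difference, with signs ignored, and we allow $E$-related letters to cancel.

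A \defn{pattern} $\mu$ consists of three positive integers $l$, $m$, $n$ and a partition of
\[
\{1,\dots,l\}\sqcup\{1,\dots,m\}\sqcup\{1,\dots,n\}
\]
into two-element sets, none of which lies within a single summand. Let $R_\mu\subseteq X^l\times X^m\times X^n$ be the set of triples of words in which any two letters paired by $\mu$ are $E$-related. We let $R$ be the topological sum of all the $R_\mu$, with its three evident maps to $T$.

\begin{proposition}\label{Prop Words}
If the first projection $E\to X$ is stably trivial, then $R$ is an approximate subtraction on $T$.
\end{proposition}
\begin{proof}
Let $Y$ trivialize $E\to X$. After multiplying $Y$ by a countably infinite discrete Boolean group, we may assume that $F\times Y\cong Y$ for every non-empty finite set $F$. By symmetry, it suffices to show that $Y$ trivializes $(\pi_1,\pi_2)$ over each summand $X^l\times X^m$ of $T\times T$.

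Only finitely many patterns $\mu$ have first lengths $l$ and $m$, because $n\leq l+m$. For such a pattern, let $D_\mu\subseteq X^l\times X^m$ be the set where all pairs of $\mu$ that join the first word to the second consist of $E$-related letters. This set is clopen. Each position of the third word is paired with a position in one of the first two. Reading off the letters in those positions gives a map $D_\mu\to X^n$. As $E$ is symmetric, $R_\mu\to D_\mu$ is the pullback of $E^n\to X^n$ along this map. By Remark~\ref{Rem Permanence},
\[
R_\mu\times Y\cong D_\mu\times Y\qquad\text{over $D_\mu$.}
\]

For the pattern of concatenation, where $n=l+m$, the set $D_\mu$ is all of $X^l\times X^m$. Hence $X^l\times X^m$ is partitioned into finitely many clopen sets $D$, on each of which the set $F=\{\mu\mid (a,b)\in D_\mu\}$ is constant, finite and non-empty. The part of $R\times Y$ which lies over $D$ is then homeomorphic over $D$ to $D\times F\times Y\cong D\times Y$.
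\end{proof}

Since $Y\times Y$ is a graded Boolean group whenever $Y$ is, we have proved:

\begin{theorem}\label{Thm Words}
Let $E$ be a clopen entourage of a non-empty space $X$ whose first projection is stably trivial. Then for some graded Boolean group $Y$, the space $\bigl(\bigsqcup_{m\geq1}X^m\bigr)\times Y$ carries the structure of a topological loop.\noproof
\end{theorem}

\section{Example: a paratopological group}\label{Sec Para}

We now construct a non-normal paratopological group to which Theorem~\ref{Thm Words} applies. From here on, $C=\FF_2^\NN$ is the Cantor group, and $C_n$ is its subgroup of sequences whose first $n$ terms vanish.

\subsection{The group}
Let $V=\bigoplus_{j\in\NN}C$, filtered by the subgroups $V_n=\bigoplus_{j\in\NN}C_n$. Note that $\bigcap_nV_n=0$. Let $S\subseteq V$ be the set of elements with exactly one non-zero component. The \defn{level} of $s\in S$ is the greatest $n$ with $s\in V_n$.

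For a finitely supported function $f\colon S\to\ZZ$, we write $\langle f\rangle$ for the subgroup of~$V$ generated by $\supp f$. It is finite. We write $f=f_{<n}+f_{\geq n}$, where the two terms are supported in levels less than $n$ and at least $n$. In the abelian group $P=\ZZ^{(S)}\times V$, consider
\begin{align*}
U_n&=\{(f,v)\mid f\geq0,\ \supp f\subseteq V_n,\ v\in\langle f\rangle\},\\
H_n&=\{(f,v)\mid \supp f\subseteq V_n,\ v\in V_n\}.
\end{align*}
The $U_n$ form a decreasing sequence of submonoids. So the sets $x+U_n$ are a base for a topology on $P$ in which addition is continuous. The $H_n$ are subgroups with $U_n\subseteq H_n$ and $\bigcap_nH_n=0$. Hence they are open, and $P$ is a submetrizable paratopological group.

A bijection $\NN\sqcup\NN\to\NN$ identifies $V\times V$ with $V$, the set $S\sqcup S$ with $S$, and $U_n\times U_n$ with $U_n$. It follows that
\begin{equation}\label{Eq Square}
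P\times P\cong P.
\end{equation}

\begin{lemma}\label{Lemma Closed}
If $x\notin U_m$, then $x+H_n$ is disjoint from $U_m$ for some $n$. In particular, $P$ is zero-dimensional.
\end{lemma}
\begin{proof}
Let $x=(f,v)$, and suppose that $x+H_n$ meets $U_m$ for every $n$. Take $n$ greater than the levels in $\supp f$, and $(f+g,v+t)\in U_m$ with $(g,t)\in H_n$. The supports of $f$ and $g$ are disjoint, so $f\geq0$ and $\supp f\subseteq V_m$. Moreover, $v\in\langle f\rangle+V_n$. This holds for all large $n$, and $\langle f\rangle$ is finite, so $v\in\langle f\rangle$. Thus $x\in U_m$.
\end{proof}

\begin{lemma}\label{Lemma Not Normal}
The space $P$ is not normal.
\end{lemma}
\begin{proof}
For $x=(f,v)$ and $n$ greater than the levels in $\supp f$, the only point of $x+U_n$ which may lie in $\{0\}\times V$ is $x$ itself. Hence every subset of $\{0\}\times V$ is closed.

Identify $C$ with the first summand of $V$. Let $A_0$ be a countable dense subset of the Cantor space $C$, and $A_1$ its complement. Suppose that $\{0\}\times A_0$ and $\{0\}\times A_1$ have disjoint open neighbourhoods. For each $v\in C$, choose $n(v)$ such that $(0,v)+U_{n(v)}$ lies in the relevant one. By the Baire category theorem, for some $n$ the set $\{v\in A_1\mid n(v)=n\}$ is dense in a non-empty open subset of the Cantor space. Choose $v_0\in A_0$ in this open subset. Then choose $v_1\in A_1$ with $n(v_1)=n$ such that $s=v_0+v_1$ lies in $C_n\cap C_{n(v_0)}$. Writing $1_s$ for the characteristic function of $s\in S$, the point
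\[
(1_s,v_0)=(0,v_0)+(1_s,0)=(0,v_1)+(1_s,s)
\]
lies in both neighbourhoods, which is a contradiction.
\end{proof}

\subsection{The entourage}
For a pair $a=(x,y)$, where $x=(f,v)$ and $y=(f',v')$ are in $P$, we consider the finite groups
\[
M(a)=\langle f\rangle+\langle f'\rangle
\qquad\text{and}\qquad
M_n(a)=\langle f_{<n}\rangle+\langle f'_{<n}\rangle.
\]
The group $M_n(a)$ depends only on the cosets $x+H_n$ and $y+H_n$, and $M(a)\subseteq M_n(a)+V_n$. We define
\[
E=\{a\in P\times P\mid v+v'\in M(a)\}.
\]

\begin{lemma}
$E$ is a clopen entourage of $P$.
\end{lemma}
\begin{proof}
The relation is reflexive and symmetric. Given $a$, let $n$ be greater than the levels in $\supp f$ and $\supp f'$. Adding $(g,t)$ and $(g',t')$ in $U_n$ to $x$ and $y$ replaces $M(a)$ by $M(a)+\langle g\rangle+\langle g'\rangle$, and adds $t+t'\in\langle g\rangle+\langle g'\rangle$ to $v+v'$. So if $a\in E$, then $(x+U_n)\times(y+U_n)\subseteq E$. If $a\notin E$, then for large $n$ we have $v+v'\notin M(a)+V_n$, and $(x+U_n)\times(y+U_n)$ is disjoint from $E$.
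\end{proof}

The difference $y-x$ is not a continuous function on $E$. We can, however, approximate it by locally constant functions. Call $n$ a \defn{gap} of $a\in E$ when $M_n(a)\cap V_n=0$. The number $0$ is a gap of $a$, and so is every large $n$.

If $n$ is a gap of $a$, then the coset $y-x+H_n$ contains exactly one element
\begin{equation}\label{Eq d}
d_n(a)=(h,w)\qquad\text{with}\qquad h=h_{<n}\quad\text{and}\quad w\in M_n(a).
\end{equation}
It exists because $v+v'\in M_n(a)+V_n$, and it is unique because $n$ is a gap. It depends only on the cosets $x+H_n$ and $y+H_n$.

\begin{proposition}\label{Prop Para Hierarchy}
The first projection $p\colon E\to P$ admits a hierarchy.
\end{proposition}
\begin{proof}
Given $k\in\NN$ and $a=(x,y)\in E$, let $n$ be the least gap of $a$ with $n\geq k$, and put
\[
K_k(a)=E\cap\bigl((x+H_n)\times(y+H_n)\bigr).
\]
All elements of this open set have the same gaps up to $n$. So these sets form a partition $\PP_k$ of $E$, which is refined by $\PP_{k+1}$, and $\PP_0=\{E\}$. We call $n$ the gap of the block $K=K_k(a)$, and write $d_K=d_n(a)$.

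For $x'\in x+H_n$, the pair $(x',x'+d_K)$ lies in the same cosets as $a$. It belongs to~$E$ by~\eqref{Eq d}. Hence $p(K)$ is the clopen set $x+H_n$, and
\[
s_K(x')=(x',x'+d_K)
\]
is a continuous section with values in $K$.

For (H1), suppose that $s_K(x')$ lies in $K'\in\PP_{k+1}$, whose gap is $n'\geq n$. Then $d_K$ is the difference of the two members of $s_K(x')$, and it satisfies~\eqref{Eq d} for $n'$ as well. Hence $d_{K'}=d_K$. Condition (H2) holds because $d_n(a)=y-x$ for all large $n$.

For (H3), we let $\W$ consist of the sets
\[
W=(x_0+U_m)\times(y_0+U_m)\subseteq E,
\]
where $a_0=(x_0,y_0)\in E$ and $m$ is greater than all levels in the supports of the first components of $x_0$ and $y_0$. These sets form a base, and (H3)(i) follows from Lemma~\ref{Lemma Closed}.

For (H3)(ii), let $K\in\PP_k$ with $k\geq m$ have gap $n$. Suppose that $K$ contains $a_1=(x_0+u_1,y_0+u_2)$ and that $x_0+u\in p(K)$, where $u$, $u_1$ and $u_2$ are in $U_m$. We can split $u=(g,t)$ as $u^-+u^+$, where
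\[
u^-=(g_{<n},t^-),\quad u^+=(g_{\geq n},t^+),\quad t^-\in\langle g_{<n}\rangle,\quad t^+\in\langle g_{\geq n}\rangle.
\]
Then $u^-\in U_m$ and $u^+\in U_n$. We split $u_1=(g_1,t_1)$ and $u_2=(g_2,t_2)$ in the same way. By the choice of $m$,
\[
M_n(a_1)=M(a_0)+\langle (g_1)_{<n}\rangle+\langle (g_2)_{<n}\rangle .
\]
The element $(y_0-x_0)+u_2^--u_1^-$ lies in the coset of the difference of $a_1$ and satisfies~\eqref{Eq d}, so it equals $d_K$. Furthermore, $u-u_1\in H_n$. This gives $g_{<n}=(g_1)_{<n}$ and $t^-+t_1^-\in M_n(a_1)\cap V_n=0$, so that $u^-=u_1^-$. We conclude that
\[
(x_0+u)+d_K=y_0+u_2^-+u^+\in y_0+U_m,
\]
which means that $s_K(x_0+u)\in W$.
\end{proof}

\subsection{The counterexample}

\begin{theorem}\label{Thm Para}
There is a zero-dimensional submetrizable abelian paratopological group $Z$ whose underlying space carries the structure of a topological loop, in which each point has a clopen neighbourhood homeomorphic to a graded Boolean group, and which is not homeomorphic to an open subspace of any topological group.
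\end{theorem}
\begin{proof}
By Propositions~\ref{Prop Para Hierarchy} and~\ref{Prop Hierarchy}, some graded Boolean group $Y'$ trivializes $E\to P$. By~\eqref{Eq Square}, the space $\bigsqcup_{m\geq1}P^m$ is homeomorphic to $\ZZ\times P$, where $\ZZ$ is discrete. So Theorem~\ref{Thm Words} provides a graded Boolean group $Y$ such that the space $\ZZ\times P\times Y$ carries a topological loop structure. Then so does its product
\[
Z=\ZZ\times P\times Y\times Y'
\]
with the topological group $Y'$. With the componentwise addition, $Z$ is an abelian paratopological group. It is zero-dimensional and submetrizable because its factors are.

Restricting the trivialization to a fibre gives $E[x]\times Y'\cong Y'$ for each $x\in P$. Hence the clopen sets $\{j\}\times E[x]\times Y\times Y'$, which cover $Z$, are homeomorphic to the graded Boolean group $Y\times Y'$. By Lemma~\ref{Lemma Paracompact}, they are hereditarily paracompact.

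If $Z$ were homeomorphic to an open subspace of a topological group, then that group would be hereditarily paracompact by Theorem~\ref{Facts}. Its subspace $P$ would be paracompact, and thus normal. This contradicts Lemma~\ref{Lemma Not Normal}.
\end{proof}

\section{Example: a double cover}

For Problem~5.7.8, we apply Theorem~\ref{Thm Words} to a two-sheeted cover whose sheets cannot be separated by a continuous metric.

\subsection{Vertices and edges}
Let $X$ be the set of subsets of $C$ with one element (\defn{vertices}) or two elements (\defn{edges}). We identify the vertex $\{v\}$ with $v$. The sets
\[
W_n(x)=\{y\in X\mid x\subseteq y\subseteq x+C_n\}
\]
form a base for the Pixley--Roy topology~\cite{PixleyRoy} on $X$. Edges are isolated, and $W_n(v)$ consists of $v$ and the short edges at $v$.

Call an edge \defn{$n$-long} when it lies in no coset of $C_n$. Let $\X_n$ be the partition of $X$ into the singletons of $n$-long edges and the sets $X_\Lambda=\{x\mid x\subseteq\Lambda\}$, where $\Lambda$ is a coset of $C_n$. These are partitions into open sets, each refines the previous one, and together they separate points. Moreover,
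\begin{equation}\label{Eq Star}
\text{each $x\notin W_m(v)$ lies in a member of some $\X_n$ disjoint from $W_m(v)$.}
\end{equation}
Indeed, an edge is $n$-long for large $n$, while for a vertex $u\neq v$ we may take $X_{u+C_n}$ with $v\notin u+C_n$. Thus $X$ is Hausdorff, zero-dimensional and first countable.

In this section, we put $E=\{(x,y)\mid x\cap y\neq\emptyset\}$. This relation is open, because $W_n(x)$ consists of supersets of $x$. It is closed, because for disjoint $x$ and $y$, the sets $x+C_n$ and $y+C_n$ are disjoint when $n$ is large. So $E$ is a clopen entourage.

\begin{proposition}\label{Prop Heath Hierarchy}
The first projection $E\to X$ admits a hierarchy.
\end{proposition}
\begin{proof}
Let $\PP_n$ consist of the non-empty intersections of $E$ with products of two members of $\X_n$. An $n$-long edge meets a coset of $C_n$ in at most one point. Hence the blocks are of four kinds, which we list with their sections. In this list, $e$ and $e'$ are $n$-long edges.
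\begin{enumerate}
\item $K=\{(e,e')\}$, with its only section.
\item $K=\{e\}\times W_n(u)$ for $u\in e$, with $s_K(e)=(e,u)$.
\item $K=W_n(u)\times\{e\}$ for $u\in e$, with $s_K(x)=(x,e)$.
\item $K=E\cap(X_\Lambda\times X_\Lambda)$, with $s_K(x)=(x,x)$.
\end{enumerate}
In each case the projection of $K$ is clopen.

A value of a section of kind (1) or (2) lies in a block of $\PP_{n+1}$ of the same kind, with the same section. A value of a section of kind (3) or (4) lies either in a block of the same kind, whose section has the same formula, or in a singleton block. This proves (H1). For large $n$, all edges occurring in a given pair are $n$-long, and (H2) can be read off from the list.

Let $\W$ consist of the blocks of kinds (1)--(3) and the sets $W_m(v)\times W_m(v)$. This is a base of $E$. Any block satisfies (H3), because the blocks of later partitions which meet it are contained in it.

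Now consider $W=W_m(v)\times W_m(v)$. Condition (i) follows from~\eqref{Eq Star}. For (ii), let $K\in\PP_n$ meet $W$, and let $x\in W_m(v)$ lie in the projection of $K$. In case (4), we have $s_K(x)=(x,x)\in W$. In cases (1) and (3), the second coordinate is constant on~$K$, so it lies in $W_m(v)$. In case (2), the edge $e$ contains $v$, and so does some member of $W_n(u)$. Then $u$ and $v$ lie in $e$ and in the same coset of $C_n$, which forces $u=v$. In all cases, $s_K(x)\in W$.
\end{proof}

\subsection{Colourings}
Let $\widetilde X$ be the set of pairs $(x,\varphi)$, where $x\in X$ and $\varphi\colon x\to\FF_2$ is injective. We write $(v,i)$ for the vertex $v$ with colour $i$. The sets
\[
\widetilde W_n(x,\varphi)=\{(y,\psi)\mid y\in W_n(x),\ \psi|_x=\varphi\}
\]
form a base for a topology on $\widetilde X$. An injective colouring of a vertex extends uniquely to each edge at that vertex. Hence $\widetilde X\to X$ is a two-sheeted covering, and $\widetilde X$ is Hausdorff, zero-dimensional and first countable.

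Let $\widetilde E$ relate $(x,\varphi)$ to $(y,\psi)$ when $\varphi(v)=\psi(v)$ for some $v\in x\cap y$. This relation is reflexive, symmetric and open. Given $(x,y)\in E$ and a colouring $\varphi$ of $x$, exactly one of the two colourings $\psi$ of $y$ is related to it. So the clopen preimage of $E$ in $\widetilde X\times\widetilde X$ is the disjoint union of $\widetilde E$ and the open set obtained from it by swapping the colours in the second coordinate. It follows that $\widetilde E$ is a clopen entourage.

Forgetting $\psi$ is a local homeomorphism $\widetilde X\times\widetilde X\to\widetilde X\times X$, and it restricts to a bijection from $\widetilde E$ onto the pullback $\widetilde X\times_XE$. This bijection is therefore a homeomorphism. By Propositions~\ref{Prop Heath Hierarchy} and~\ref{Prop Hierarchy} and Remark~\ref{Rem Permanence}, the projection $\widetilde E\to\widetilde X$ is stably trivial.

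\begin{lemma}\label{Lemma Not Submetrizable}
The space $\widetilde X$ is not submetrizable.
\end{lemma}
\begin{proof}
Let $d$ be a continuous metric on $\widetilde X$. Since $C$ is uncountable, there are $\varepsilon>0$ and $n\in\NN$ such that uncountably many $v\in C$ have the following two properties: $d((v,0),(v,1))>6\varepsilon$, and for both values of $i$, the set $\widetilde W_n(v,i)$ lies in the open $\varepsilon$-ball around $(v,i)$. Choose three such points $u$, $v$, $w$, distinct and in the same coset of $C_n$.

The edge $\{u,v\}$ with the colouring $u\mapsto 0$, $v\mapsto 1$ lies in both $\widetilde W_n(u,0)$ and $\widetilde W_n(v,1)$. Hence $d((u,0),(v,1))<2\varepsilon$. In the same way, $d((v,1),(w,0))<2\varepsilon$ and $d((w,0),(u,1))<2\varepsilon$. So $d((u,0),(u,1))<6\varepsilon$, which is a contradiction.
\end{proof}

\begin{theorem}\label{Thm Cover}
There is a zero-dimensional topological loop of countable pseudocharacter which is not submetrizable.
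\end{theorem}
\begin{proof}
By Theorem~\ref{Thm Words}, the space $\bigl(\bigsqcup_{m\geq1}\widetilde X^m\bigr)\times Y$ is a topological loop for some graded Boolean group $Y$. Both factors are zero-dimensional and have $G_\delta$ points. The product contains a copy of $\widetilde X$, so by Lemma~\ref{Lemma Not Submetrizable} it is not submetrizable.
\end{proof}

\section{Further questions}

Our loops are obtained by multiplying a first countable space with a group which is not first countable. By Gul'ko's theorem~\cite{Gulko}, such a factor cannot be avoided, since neither $P$ nor $\widetilde X$ is metrizable. We end with some problems which this construction does not reach.

\begin{enumerate}
\item If a \emph{metrizable} paratopological group is rectifiable, is it homeomorphic to a topological group? Both obstructions of Theorem~\ref{Facts} vanish for such spaces.
\item The space in Theorem~\ref{Thm Para} is submetrizable, and we know of no paratopological group structure on the space in Theorem~\ref{Thm Cover}. Is every rectifiable paratopological group of countable pseudocharacter submetrizable?
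\item Theorem~\ref{Thm Rectification} gives no control over the identities which the loop satisfies. How much associativity is needed for Theorem~\ref{Facts}? In particular, does it hold for topological Bol loops or Moufang loops?
\item Characterize the clopen entourages $E$ of a zero-dimensional space $X$ for which $E\to X$ is stably trivial.
\end{enumerate}

\end{document}
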